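\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\title{Tunnels that are not geodesic in hyperbolic 3--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bdy}{\partial}
\DeclareMathOperator{\lk}{lk}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}

\begin{document}

\begin{abstract}
We show that every finite volume hyperbolic 3--manifold with one cusp has, for each $n\geq 2$ that is at least its tunnel number, a system of $n$ unknotting tunnels none of which is isotopic to a geodesic. For each $n\geq 2$ we also construct manifolds of tunnel number $n$ in which all $n$ tunnels of a system are homotopic to self--intersecting geodesics. Burton and Purcell had found systems in which $n-1$ tunnels come close to self--intersecting. In the opposite direction, we prove that in a tunnel number one manifold, every tunnel longer than a universal constant is isotopic to a geodesic. The case of a single tunnel of bounded length remains open.
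\end{abstract}

\maketitle

\section{Introduction}

By Mostow--Prasad rigidity, the geodesics of a finite volume hyperbolic 3--manifold are determined by its topology, and one would like to recognize them topologically. The arcs that come from Heegaard splittings are natural candidates.

Let $M$ be a compact orientable 3--manifold bounded by a torus. Disjoint properly embedded arcs $\tau_1,\dots,\tau_n$ form a \emph{system of unknotting tunnels}, or \emph{tunnel system}, if their exterior is a handlebody. The frontier of a regular neighborhood of $\bdy M\cup\tau_1\cup\dots\cup\tau_n$ is then a Heegaard surface of genus $n+1$. The least possible $n$ is the \emph{tunnel number} of $M$.

Adams proved that the tunnel of a two--cusped hyperbolic manifold of tunnel number one is isotopic to a geodesic, and asked whether this persists when there is one cusp \cite{Adams}. Adams and Reid verified it for the upper and lower tunnels of 2--bridge knots \cite{AdamsReid}. Cooper, Futer, and Purcell verified it for generic Dehn fillings of a fixed two--cusped manifold \cite{CFP}. The general case is still listed as a conjecture in recent work \cite{Elzenaar}. Lackenby and Purcell made the corresponding conjecture for the $(1;2)$--compression body \cite{LP}.

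Burton and Purcell took up the question for systems of $n\geq 2$ tunnels \cite{BP}. They found a geometrically finite structure on the $(1;n+1)$--compression body in which $n-1$ core tunnels have self--intersecting geodesic representatives. In finite volume they found, for each $\epsilon>0$, systems in which $n-1$ of the geodesics come within $\epsilon$ of self--intersecting. They left open whether any tunnel in a finite volume manifold actually fails to be isotopic to a geodesic.

In this paper we show that for $n\geq 2$ this failure occurs in every manifold, in every Heegaard splitting of genus $n+1$, and for all $n$ tunnels at once. We begin with compression bodies.

\begin{theorem}\label{thm:compress}
Let $C_n$ be the $(1;n+1)$--compression body, with $n\geq 2$.
\begin{enumerate}
\item For every complete hyperbolic structure on the interior of $C_n$, there is a system of $n$ core tunnels none of which is isotopic to a geodesic.
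\item For some minimally parabolic geometrically finite structure, there is a system of $n$ core tunnels all of which are homotopic to self--intersecting geodesics.
\end{enumerate}
\end{theorem}

Both arguments work in finite volume without any approximation. Call an arc \emph{essential} if it is not homotopic into the boundary.

\begin{theorem}\label{thm:every}
Let $M$ be any finite volume hyperbolic 3--manifold with one cusp, and let $\tau_1,\dots,\tau_n$ be any tunnel system with $n\geq2$. Then there is a tunnel system $\tau_1',\dots,\tau_n'$, with the same Heegaard splitting, no member of which is isotopic to a geodesic.

Given $N$, one can arrange that no $\tau_i'$ becomes a simple geodesic after isotopy and fewer than $N$ crossing changes. If all the $\tau_i$ are essential, one can take each $\tau_i'$ homotopic to $\tau_i$.
\end{theorem}

Theorem \ref{thm:every} comes from varying the isotopy class of a tunnel inside its homotopy class. The next theorem shows that the homotopy classes themselves can be the obstruction.

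\begin{theorem}\label{thm:intersect}
For each $n\geq 2$ there are infinitely many finite volume one--cusped hyperbolic 3--manifolds of tunnel number $n$ with the following property. For every $N$, there is a system of $n$ tunnels, each homotopic to a geodesic with at least $N$ points of self--intersection.
\end{theorem}

This is the main theorem of \cite{BP} with $\epsilon=0$, and with $n$ in place of $n-1$. The tunnel number is computed by homology, so no estimate of Hempel distance is needed.

A single tunnel behaves differently. Define the \emph{length} of an essential arc to be the distance between the lifts of the maximal cusp at the two ends of one of its lifts.

\begin{theorem}\label{thm:long}
There is a universal constant $L$ such that, in every finite volume one--cusped hyperbolic 3--manifold of tunnel number one, every unknotting tunnel of length at least $L$ is isotopic to a geodesic.
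\end{theorem}

Tunnels can be arbitrarily long \cite{CLP}, and those produced by generic Dehn filling are long \cite[Theorem 1.4]{CFP}. Thus Theorem \ref{thm:long} is a uniform version of \cite[Theorem 1.3]{CFP}, in which no description of the manifold as a filling is assumed. It also shows that Theorem \ref{thm:intersect} is false for $n=1$; see Corollary \ref{cor:bounded}.

Several of our tools come from earlier work. The invariant behind Theorem \ref{thm:every} is a version for arcs of the self--linking invariants of Kirk and Livingston \cite{KL} and Schneiderman \cite{Schneiderman}. The move that changes it is a twist along a disk, as studied for handlebodies by Luft \cite{Luft}. Producing self--intersections by sliding tunnels over each other is the idea of \cite{BP}. We make them exact by using a totally geodesic surface that covers a rigid 2--orbifold, in the manner of Adams and Schoenfeld \cite{AS}. In Theorem \ref{thm:long}, the comparison of the tunnel with a short closed geodesic joined to the cusp follows \cite{CFP}.

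We do not settle Adams' question for a single tunnel, nor the conjecture of \cite{LP}. Nor do we decide whether \emph{some} minimal tunnel system is always geodesic, which is \cite[Question 1.3]{BP}. What remains of Adams' question is the following.

\begin{question}
In a tunnel number one manifold, is an unknotting tunnel of length less than $L$ always isotopic to a geodesic?
\end{question}

\section{Background}

In this section we fix notation and define the invariant that we use to distinguish homotopic arcs. All manifolds are orientable.

\subsection{Systems of arcs and compression bodies}

Let $M$ be a compact 3--manifold with a distinguished torus boundary component $T$. Unless we say otherwise, an \emph{arc} is properly embedded with both ends on $T$. Isotopies and homotopies may move the endpoints within $T$. A \emph{system} is a finite collection of disjoint arcs. We write $N(\cdot)$ for a regular neighborhood.

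\begin{define}
Systems $\{\tau_i\}$ and $\{\tau_i'\}$ are \emph{equivalent} if $N(T\cup\bigcup\tau_i)$ and $N(T\cup\bigcup\tau'_i)$ are isotopic in $M$.
\end{define}

A system equivalent to a tunnel system is a tunnel system with the same Heegaard splitting. The \emph{$(1;n+1)$--compression body} $C_n$ is obtained by attaching $n$ 1--handles to one side of $T\times[0,1]$. The cores of the handles, extended vertically to $T$, form a \emph{system of core tunnels}, and we give the same name to any equivalent system. When $n=1$, the core tunnel is unique up to isotopy; see \cite[Definition 2.2]{CFP}.

\begin{lemma}\label{lem:move}
Let $\tau_1,\dots,\tau_n$ be a system. Put $V=N(T\cup\tau_2\cup\dots\cup\tau_n)$, let $W$ be the closure of $M\setminus V$, and let $F=V\cap W$. Suppose that $\tau_1$ and $\tau_1'$ each meet $V$ in two vertical segments of the collar of $T$, and that $\tau_1\cap W$ and $\tau_1'\cap W$ are properly isotopic in $W$. Then replacing $\tau_1$ by $\tau_1'$ gives an equivalent system.
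\end{lemma}

\begin{proof}
The isotopy extends to an ambient isotopy of $W$, and then across a collar of $F$ in $V$ to an isotopy of $M$. This carries $V\cup N(\tau_1\cap W)$ to $V\cup N(\tau_1'\cap W)$.
\end{proof}

The surface $F$ is a punctured copy of $T$ together with one tube for each of $\tau_2,\dots,\tau_n$.

\subsection{Hyperbolic geometry of arcs}

From now on the interior of $M$ is a complete hyperbolic manifold $\HH^3/\Gamma$, and $T$ corresponds to a cusp. The centers of the horoballs covering this cusp are the \emph{cusp points}. We take arcs to be vertical rays far out in the cusp, so each lift of an arc joins two cusp points. The arc is essential exactly when these points are distinct. Its homotopy class is then determined by the $\Gamma$--orbit of the pair, and contains a unique geodesic.

The stabilizer of a cusp point is conjugate to a lattice of translations, so it acts freely on the other cusp points. Since $\Gamma$ is torsion free, no element interchanges two cusp points. Hence distinct lifts of an essential arc have distinct pairs of endpoints.

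\begin{lemma}\label{lem:slide}
Suppose that two different arcs $\tau_i$, $\tau_j$ of a system have lifts joining $u$ to $v$ and $u$ to $v'$ respectively. Then $\tau_i$ can be replaced by an arc with a lift joining $v'$ to $v$, so that the new system is equivalent to the old.
\end{lemma}

\begin{proof}
Take $i=1$ and use the notation of Lemma \ref{lem:move}. In the preimage of $F$, start where the lift of $\tau_1$ leaves the horosphere about $u$. Run along that horosphere to the tube about the lift of $\tau_j$, and along the tube to the horosphere about $v'$. Project this path to $F$, and perturb it to miss the other point of $\tau_1\cap F$. Drag the endpoint of $\tau_1\cap W$ along it, and apply Lemma \ref{lem:move}.
\end{proof}

\subsection{Linking numbers of lifts}

\begin{define}\label{def:lk}
Fix a homotopy class of essential arcs. Let $\{u_0,u_1\}$ and $\{u_2,u_3\}$ be pairs in the corresponding orbit, with all four points distinct. Regard $\HH^3$ as an open ball in $S^3$, and fix disjoint oriented paths outside it from $u_0$ to $u_1$ and from $u_2$ to $u_3$.

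An arc $\tau$ in the class has unique lifts $\tilde\tau$ and $\tilde\tau'$ with these pairs of endpoints. The fixed paths close them up to disjoint oriented loops in $S^3$. Let $\lk(\tau)$ be the linking number of these loops.
\end{define}

\begin{lemma}\label{lem:lk}
The integer $\lk(\tau)$ is an isotopy invariant, and a crossing change alters it by at most one.

Suppose a ball $B\subset M$ meets $\tau$ in two parallel strands, and that some lift of $B$ meets both $\tilde\tau$ and $\tilde\tau'$. Then inserting $k$ full twists in these strands changes $\lk(\tau)$ by $\pm k$, with a sign independent of $k$.
\end{lemma}

\begin{proof}
An isotopy of $\tau$ moves the two loops continuously in $S^3$ and keeps them disjoint. This proves invariance.

Let $B$ be any ball meeting $\tau$ in two strands. If $\tilde B$ and $g\tilde B$ each meet both lifts, then $g$ preserves the set $\{\tilde\tau,\tilde\tau'\}$. So $g^2$ preserves $\tilde\tau$, whence $g^2=1$ and $g=1$. Thus at most one lift of $B$ meets both loops. In every other lift of $B$, a modification of the strands is a homotopy of one loop in the complement of the other. In the remaining lift, if there is one, a crossing change alters the linking number by $\pm1$, and $k$ full twists alter it by $\pm k$.
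\end{proof}

\section{Tunnel systems in compression bodies}

In this section we give two ways to modify a system. Both are stated for a general pair $(M,T)$, since we will use them again in finite volume.

\begin{prop}\label{prop:twist}
Let $\tau_1,\dots,\tau_n$ be a system of essential arcs, with $n\geq 2$, and let $N\geq1$. There is an equivalent system $\tau_1',\dots,\tau_n'$, with $\tau_i'$ homotopic to $\tau_i$, such that no $\tau_i'$ becomes a simple geodesic after isotopy and fewer than $N$ crossing changes.
\end{prop}

\begin{proof}
It suffices to modify $\tau_1$ while leaving the other arcs fixed, since we may then treat $\tau_2,\dots,\tau_n$ in turn. Orient $\tau_1$ and $\tau_2$. With notation as in Lemma \ref{lem:move}, let $x$ and $y$ be the first and last points of $\tau_1\cap F$.

Consider embedded paths $p\subset F$ from $x$ to $y$ of the following form. The path runs in the punctured torus from $x$ to the initial end of the tube about $\tau_2$, then along that tube, then in the punctured torus to $y$. The homotopy classes in $T$ of the first and last pieces can be prescribed arbitrarily. Indeed, start with any such path and apply homeomorphisms of the punctured torus that push $x$ and $y$ around suitable loops.

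Let $\tilde\tau$ be a lift of $\tau_1$, running from $u_0$ to $u_1$, and lift $p$ starting on $\tilde\tau$. The lifted path follows a lift of $\tau_2$ from $u_0$ to a cusp point $u_2$. It ends on a lift $\tilde\tau'$ of $\tau_1$, which runs from a cusp point $u_3$ to $u_2$. Since the arcs are essential, $u_1\neq u_0\neq u_2\neq u_3$.

Changing the first piece of $p$ moves $u_2$ by an arbitrary element of the stabilizer of $u_0$, so we can arrange that $u_2\neq u_1$. Changing the last piece then moves $u_3$ by an arbitrary element of the stabilizer of $u_2$, so we can arrange that $u_3\notin\{u_0,u_1\}$. The four points are now distinct, and we use them to define $\lk$.

Let $E\subset F$ be a disk neighborhood of $p$. Choose a collar $F\times[0,1]$ in $W$ that meets $\tau_1$ in $\{x,y\}\times[0,1]$. Let $\tau_1^k$ be the result of inserting $k$ full twists in the two strands of $\tau_1$ in the ball $B=E\times[0,1]$.

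The change takes place in a ball, so $\tau_1^k$ is homotopic to $\tau_1$. In $W$, the twists can be undone by rotating the endpoints about each other in $E$. By Lemma \ref{lem:move}, the system $\tau_1^k,\tau_2,\dots,\tau_n$ is equivalent to the original one. However, one lift of $B$ meets both $\tilde\tau$ and $\tilde\tau'$, so Lemma \ref{lem:lk} gives
\[
\lk(\tau_1^k)=\lk(\tau_1)\pm k .
\]

Let $e$ be the geodesic homotopic to $\tau_1$. If $e$ is not simple, there is nothing to prove. Otherwise choose $k$ with $|\lk(\tau_1^k)-\lk(e)|\geq N$. By Lemma \ref{lem:lk}, the arc $\tau_1'=\tau_1^k$ has the required property.
\end{proof}

The arcs $\tau_1^k$ are pairwise non-isotopic, so at most one of them is isotopic to a geodesic. The second tunnel is essential to the argument: if $p$ stayed on the torus, the two lifts would share an endpoint.

\begin{lemma}\label{lem:wind}
Let $\tau_1,\dots,\tau_n$ be a system of essential arcs, with $n\geq2$. Suppose there are a geodesic plane $\Pi\subset\HH^3$ and cusp points $u_0,\dots,u_n\in\bdy\Pi$ such that
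\begin{enumerate}
\item each $\tau_i$ has a lift joining $u_0$ to $u_i$, and
\item each $u_i$ is fixed by a parabolic $P_i\in\Gamma$ that preserves $\Pi$.
\end{enumerate}
Then for every $N$ there is an equivalent system in which each arc is homotopic to a geodesic with at least $N$ points of self--intersection.
\end{lemma}

\begin{proof}
Let $P\in\Gamma$ be a parabolic that preserves $\Pi$ and fixes a cusp point $u$. Let $v,v'$ be cusp points in $\bdy\Pi\setminus\{u\}$. We claim that for large $k$, the geodesic from $v$ to $P^kv'$ projects to a geodesic with at least $N$ points of self--intersection.

Normalize so that $\bdy\Pi=\RR\cup\{\infty\}$ and $P(z)=z+1$. The geodesic is a semicircle in $\Pi$ of diameter $d=|v'+k-v|$. For $0<j<d$, it crosses its image under $P^j$ at height $\frac12\sqrt{d^2-j^2}$. For $j=1,\dots,N$ and large $k$, these heights are distinct and lie in a horoball covering an embedded cusp neighborhood. This proves the claim.

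For $i<n$, the arc $\tau_i$ has a lift joining $u_0$ to $P_0^ku_i$. Use Lemma \ref{lem:slide} to slide it over $\tau_n$, giving an arc $\tau_i'$ with a lift from $u_n$ to $v_i=P_0^ku_i$. The claim applies to these arcs when $k$ is large.

Fix such a $k$. Then $\tau_1'$ has a lift from $u_n$ to $P_n^lv_1$ for every $l$. Slide $\tau_n$ over it, giving an arc $\tau_n'$ with a lift from $u_0$ to $P_n^lv_1$. The claim applies to $\tau_n'$ when $l$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compress}]
Core tunnels are essential, so (1) follows from Proposition \ref{prop:twist}.

For (2), let $\Gamma$ be generated by the maps
\[
\alpha(z)=z+10n,\qquad \beta(z)=z+10\sqrt{-1},\qquad \gamma_i(z)=10i-\frac{1}{z-10i-5}
\]
for $1\leq i\leq n$. The isometric spheres of the $\gamma_i^{\pm1}$ have radius one and centers $10i$ and $10i+5$. They and their translates under $\langle\alpha,\beta\rangle$ bound disjoint half--balls. By \cite[Lemmas 2.15 and 2.17]{BP}, such a group is a minimally parabolic geometrically finite uniformization of $C_n$, and the geodesics from $\infty$ to $\gamma_i(\infty)$ project to a system of core tunnels.

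Apply Lemma \ref{lem:wind}, with $\Pi$ the plane over $\RR$, with $u_0=\infty$ and $P_0=\alpha$, and with $u_i=\gamma_i(\infty)$ and $P_i=\gamma_i\alpha\gamma_i^{-1}$.
\end{proof}

\section{Finite volume tunnel number $n$ manifolds}

In this section we prove Theorems \ref{thm:every} and \ref{thm:intersect}.

\subsection{Tunnels in an arbitrary manifold}

\begin{proof}[Proof of Theorem \ref{thm:every}]
The exterior of the system is a handlebody, so $\pi_1(M)$ is carried by $T\cup\tau_1\cup\dots\cup\tau_n$. Since $\pi_1(M)$ is not abelian, some $\tau_j$ is essential. By Lemma \ref{lem:slide}, sliding an inessential tunnel over $\tau_j$ makes it essential. Thus we may pass to an equivalent system of essential arcs, and apply Proposition \ref{prop:twist}.
\end{proof}

Adding a boundary parallel arc to a tunnel system gives another tunnel system. So the theorem applies to every $n\geq2$ that is at least the tunnel number of $M$.

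\subsection{Tunnels in a totally geodesic surface}

Realize the Borromean rings in $S^3=\RR^3\cup\{\infty\}$ as the ellipses
\begin{gather*}
L_1=\{z=0,\ x^2/4+y^2=1\},\qquad L_2=\{y=0,\ x^2+z^2/4=1\},\\
L_3=\{x=0,\ y^2/4+z^2=1\}.
\end{gather*}
Write $\mu_i$ and $\lambda_i$ for the meridian and longitude of $L_i$.

Fix $n\geq2$ and put $r=n+1$. Let $O_m$ be the orbifold obtained by removing a neighborhood of $L_1$, making $L_2$ a singular locus of order $r$, and performing surgery on $L_3$ along $\mu_3+m\lambda_3$. All linking numbers vanish, so there is a homomorphism
\[
\varphi\colon\pi_1(O_m)\to\ZZ/r,\qquad \varphi(\mu_1)=\varphi(\mu_2)=1,\quad \varphi(\mu_3)=0,
\]
and it kills each $\lambda_i$. Let $M_m$ be the corresponding cyclic cover. It is a manifold because $\varphi(\mu_2)=1$, and its boundary is a single torus because $\varphi(\mu_1)=1$.

The Borromean orbifold with singular orders $p_1,p_2,p_3$ is hyperbolic of finite volume whenever $3\leq p_i\leq\infty$, where $\infty$ denotes a cusp \cite{HLM}. Apply the hyperbolic Dehn surgery theorem for orbifolds \cite{Thurston,DM} to the orders $\infty,r,\infty$. It shows that $O_m$, and hence $M_m$, is hyperbolic for all large $m$. The surgery cores become geodesics whose lengths tend to zero. So any infinite set of large $m$ gives infinitely many distinct manifolds.

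\begin{lemma}\label{lem:surface}
For large $m$, the manifold $M_m$ has a system of $n$ unknotting tunnels that satisfies the hypotheses of Lemma \ref{lem:wind}.
\end{lemma}

\begin{proof}
Let $D$ be the flat disk bounded by $L_1$. It meets $L_2$ twice and misses $L_3$, so in $O_m$ it is a disk with two cone points of order $r$. Its preimage $Y\subset M_m$ is connected, has Euler characteristic $2-r$, and has $r$ boundary components. Thus $Y$ is planar.

We first show that the exterior of $Y$ is a handlebody. In the ball $S^3\setminus N(D)$, the two arcs of $L_2$ form a trivial tangle. An annulus in the plane $x=0$ joins $L_3$ to $\bdy N(D)$ and misses $L_2$. It meets $\bdy N(L_3)$ in $\lambda_3$, which intersects the surgery slope once. The surgery therefore does not change the homeomorphism type of the ball and tangle. The tangle splits along a disk into two balls, each containing one unknotted arc. In the cover, each ball lifts to one ball and the disk lifts to $r$ disks. So the exterior of $Y$ is a handlebody of genus $n$.

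Choose disjoint arcs $\tau_1,\dots,\tau_n$ in $Y$ joining one boundary component to each of the others. They cut $Y$ into a disk. Their exterior in $M_m$ is the exterior of $Y$ with one 1--handle attached, so they form a tunnel system.

Now write $\pi_1(D)=\langle a,b\mid a^r,b^r\rangle$, where $ab$ represents $\lambda_1$. In the holonomy of $O_m$, the elements $a$ and $b$ are rotations by $2\pi/r$ and $ab$ is parabolic. They have no common fixed point at infinity. Such a point would be the fixed point of $ab$, whose stabilizer is the torsion free group of the cusp torus.

Lift $a$ and $b$ to matrices of trace $2\cos(\pi/r)$. Then $ab$ has trace $\pm2$. Trace $+2$ would give the commutator trace $2$, and hence a common fixed point, so the trace is $-2$. These three traces determine an irreducible representation up to conjugacy. The same reasoning applies to the Fuchsian $(r,r,\infty)$ triangle group. Hence $\pi_1(D)$ maps isomorphically to that triangle group, and preserves a plane $\Pi$.

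The boundary lines of the universal cover of $Y$ are therefore stabilized by parabolics in $\pi_1(M_m)$ that preserve $\Pi$. Distinct lines give distinct cusp points in $\bdy\Pi$. Lifting all the $\tau_i$ to start on the same boundary line gives the required points $u_0,\dots,u_n$.
\end{proof}

\subsection{Tunnel number $n$}

\begin{lemma}\label{lem:homology}
If $m$ is even, then every tunnel system for $M_m$ has at least $n$ arcs.
\end{lemma}

\begin{proof}
The arcs of a tunnel system generate $H_1(M_m,\bdy M_m;\ZZ/2)$, so it suffices to show that this space has dimension $n$.

The torus $\bdy N(L_3)$ lifts homeomorphically to $r$ tori. The manifolds $M_m$ and $M_0$ are fillings of the same manifold along these tori, with slopes that agree modulo $2$. So we may take $m=0$, which amounts to erasing $L_3$.

The link $L_1\cup L_2$ is trivial, so a sphere splits $O_0$ into a punctured solid torus and a ball containing the unknot $L_2$. In $M_0$ these lift to a solid torus with $r$ balls removed, and a 3--sphere with $r$ balls removed. Thus $M_0$ is the connected sum of a solid torus and $r-1=n$ copies of $S^1\times S^2$. The claim follows.
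\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intersect}]
Let $m$ be large and even. By Lemmas \ref{lem:surface} and \ref{lem:homology}, the manifold $M_m$ has tunnel number $n$. Lemma \ref{lem:wind} supplies the required systems.
\end{proof}

\section{Tunnel number one manifolds}

In this section we prove Theorem \ref{thm:long}. We will see that a long tunnel forces a very short closed geodesic $\delta$, joined to the cusp by a ray $\sigma$. We then show that the tunnel and its geodesic representative determine the same compression body as $\sigma\cup\delta$.

\subsection{Thin parts and drilling}

The \emph{$\eta$--thin part} of a hyperbolic 3--manifold is the set of points on essential loops of length less than $\eta$. Fix a Margulis constant $\epsilon\leq 0.1$. We use four known results.

\begin{enumerate}
\item[(A)] For every $d$ there is $\eta>0$ such that the $\eta$--thin part of any hyperbolic 3--manifold is at distance more than $d$ from the $\epsilon$--thick part \cite{BM}.

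\item[(B)] Let $0<\eta\leq\epsilon$, and let $\delta$ be a closed geodesic in a finite volume manifold $M$, shorter than a constant depending only on $\eta$. Then $X=M\setminus\delta$ has a complete hyperbolic metric. There is a $2$--bilipschitz diffeomorphism from the complement in $M$ of the $\eta$--thin tube about $\delta$ to the complement in $X$ of the $\eta$--thin neighborhood of the new cusp \cite[Theorem 6.2]{BB}. We use it to identify these sets.

\item[(C)] Suppose $M$ is obtained from a cusped hyperbolic manifold by filling a slope of length greater than $6\pi$ on an embedded horocusp. Then the core of the filling is isotopic into any genus two Heegaard surface of $M$ \cite[Theorem 1.1]{FP}.

\item[(D)] In a cusped finite volume hyperbolic 3--manifold, an arc component of the fixed set of an orientation preserving involution is isotopic to a geodesic. This follows from Mostow--Prasad rigidity and \cite{Tollefson}. In particular, an unknotting tunnel joining two different cusps is isotopic to a geodesic \cite{Adams}; see \cite[Lemma 2.9]{CFP} and its proof.
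\end{enumerate}

\subsection{The geometry of a long tunnel}

Let $M=\HH^3/\Gamma$ have one cusp and an unknotting tunnel $\tau$. Put $C=N(T\cup\tau)$, and let $\Sigma$ be its frontier. Then $\Gamma$ is generated by the stabilizer $\Lambda$ of the cusp point $\infty$, together with an element $\gamma$ such that a lift of $\tau$ joins $\infty$ to $\gamma(\infty)$. After an affine change of coordinates,
\begin{equation}\label{eq:normal}
\gamma=\begin{pmatrix} t/2 & f^2\\ 1 & t/2\end{pmatrix},\qquad f^2=\frac{t^2}{4}-1 .
\end{equation}
Regard $\Lambda$ as a lattice in $\CC$, and let $\omega$ be the length of its shortest nonzero vector. Multiplying $\gamma$ by $w\in\Lambda$ adds $w$ to the trace, so we may assume that $|t|$ is minimal in $t+\Lambda$.

We write points of $\HH^3$ as $(z,h)$, and put $x_h=(0,h)$. By the Shimizu--Leutbecher lemma \cite[II.C.5]{Maskit}, each element of $\Gamma\setminus\Lambda$ has lower left entry of modulus at least $1/\omega$. So it sends a point of height $h$ to a point of height at most $\omega^2/h$. This has three consequences:
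\begin{itemize}
\item the length of $\tau$ is at most $2\log\omega$;
\item the point $x_{3\omega}$ is $\epsilon$--thick;
\item no point of height at least $3\omega$ lies in a lift of a thin tube.
\end{itemize}
It therefore suffices to prove Theorem \ref{thm:long} when $\omega$ is large.

Below, \emph{bounded} means bounded by a universal constant. Several times we choose $\eta$ by applying (A) to a bounded distance that does not involve $\eta$. We fix one $\eta<\epsilon$ that serves each time, and then take $\omega$ large. Let
\[
Q=\{(z,h): |z|\leq 2,\ h\geq 1/2\},
\]
which is a convex subset of $\HH^3$.

\begin{lemma}\label{lem:short}
There is a universal constant $b$ such that, if $\omega\geq 15$, then $|t|<2$, the element $\gamma$ is loxodromic, and some nontrivial power of $\gamma$ moves each $(z,h)\in Q$ by at most $bh/\omega$.
\end{lemma}

\begin{proof}
The isometric circles of $\gamma^{\pm1}$ bound the unit disks about $\mp t/2$. If $|t|\geq2$, these disks and their $\Lambda$--translates have disjoint interiors. Then $\Gamma$ has nonempty domain of discontinuity by the ping-pong argument, which contradicts finite volume. So $|t|<2$ and $|f|\leq\sqrt2$. Since $\Gamma$ contains no elliptics, $\gamma$ is loxodromic.

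Each nontrivial power of $\gamma$ has the form
\[
\gamma^k=\begin{pmatrix}s&cf^2\\ c&s\end{pmatrix},\qquad s^2=1+c^2f^2,\quad c\neq0 .
\]
Its isometric circle has center $-s/c$ and radius $1/|c|$, so it lies in the disk $|z|\leq 2/|c|+\sqrt2$.

Suppose $|c|>5/\omega$ for every $k\neq0$. Then all these circles lie in a single disk of radius less than $\omega/2$. Nontrivial powers of $\gamma$ send the exterior of this disk into it, and its $\Lambda$--translates are disjoint. Again the domain of discontinuity is nonempty, a contradiction.

So $|c|\leq5/\omega$ for some $k\neq0$. For a suitable sign, $\|\pm\gamma^k-I\|$ is then at most a constant times $1/\omega$. Conjugating by the affine map that takes $(z,h)\in Q$ to $(0,1)$ multiplies this norm by at most a constant times $h$. Finally, any $g\in\mathrm{SL}(2,\CC)$ moves $(0,1)$ by $2\log\|g\|\leq2\|g-I\|$, where $\|\cdot\|$ is the operator norm.
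\end{proof}

Let $\tilde\delta$ be the axis of $\gamma$, which joins $f$ to $-f$, and let $G$ be its stabilizer in $\Gamma$. Its image $\delta$ is a closed geodesic of length at most $b/\omega$. Let $N_\eta$ be the $\eta$--thin tube about $\delta$, and $\tilde N_\eta$ its lift about $\tilde\delta$. By Lemma \ref{lem:short}, $\tilde N_\eta$ contains all points of $Q$ of height less than $\eta\omega/b$. The same holds with $\epsilon$ in place of $\eta$.

Let $\sigma$ be the image of the ray $\tilde\sigma=\{x_h:h\geq|f|\}$, which is perpendicular to $\tilde\delta$. The half--turn $R(z)=-z$ conjugates $\gamma$ and each element of $\Lambda$ to its inverse. So $R$ normalizes $\Gamma$, and induces an involution of $M$ that preserves $\delta$ and fixes $\sigma$ pointwise.

\begin{lemma}\label{lem:invariant}
Let $U=\tilde N_\eta\cup G\cdot Q$. For large $\omega$, we have $gU\cap U=\emptyset$ for all $g\in\Gamma\setminus G$.
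\end{lemma}

\begin{proof}
We claim that a point $y\in Q\setminus\tilde N_\eta$ of height at most $3\omega$ is not $\eta$--thin. If its height is less than $\epsilon\omega/b$, then $y\in\tilde N_\epsilon$, and the $\eta$--thin points of $\tilde N_\epsilon$ lie in $\tilde N_\eta$. Otherwise $y$ is a bounded distance from $x_{3\omega}$, and the claim follows from (A) by our choice of $\eta$. In particular, $U$ meets no lift of $N_\eta$ other than $\tilde N_\eta$.

Suppose $gU$ meets $U$, with $g\notin G$. After multiplying $g$ on both sides by elements of $G$, we find a point $y$ such that $y$ and $g^{-1}y$ both lie in $Q\setminus\tilde N_\eta$. Both have height at least $\eta\omega/b$. So $y$ is within distance $2b/(\eta\omega)$ of the axes of $R$ and of $gRg^{-1}$.

These half--turns are distinct, since no nontrivial element of $\Gamma$ preserves $\{0,\infty\}$. Their product is a nontrivial element of $\Gamma$ that moves $y$ by at most $8b/(\eta\omega)<\eta$. By the claim, $y$ and $g^{-1}y$ both have height greater than $3\omega$, and so $g\in\Lambda$. But $Q$ is disjoint from its nontrivial $\Lambda$--translates, a contradiction.
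\end{proof}

Thus $U/G$ embeds in $M$. In particular, $\sigma$ is embedded and meets $\delta$ only at its endpoint.

\begin{lemma}\label{lem:eyeglass}
Suppose $\omega$ is large and $G=\langle\gamma\rangle$. Then the geodesic $e$ homotopic to $\tau$ is simple, and $N(T\cup e)$ is isotopic to $N(T\cup\sigma\cup\delta)$.
\end{lemma}

\begin{proof}
For $|f|\leq h<\infty$, let $I_h$ be the geodesic segment from $x_h$ to $\gamma x_h$. Let $I_\infty$ be the geodesic from $\infty$ to $\gamma(\infty)$, which is a lift of $e$.

We claim that $I_h\subset U$ for all $h\leq\infty$. If $x_h\in\tilde N_\eta$, this follows from convexity of the tube. Otherwise $h\geq\eta\omega/b$ is large. The map $\gamma R$ is the half--turn about the geodesic joining $t/2-1$ to $t/2+1$, and it interchanges the ends of $I_h$. So it reverses $I_h$ about the nearest point projection of $x_h$ to that geodesic. This point is close to $(t/2,1)$, and hence lies in $Q$. Thus one half of $I_h$ lies in $Q$, and the other half lies in $\gamma RQ=\gamma Q$. This proves the claim.

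Nearest point projection to $\tilde\delta$ is constant on $\tilde\sigma$. On $I_h$ it is strictly monotone and advances by exactly one period of $\gamma$. Hence the image of $I_h\cup\{x_s:s\geq h\}$ in $\HH^3/G$ is an embedded graph, consisting of a loop and a ray. By Lemma \ref{lem:invariant}, its image $\Theta_h$ in $M$ is embedded too. The same argument shows that $e$ is simple. The graphs $\Theta_h$ form an isotopy that starts at $\Theta_{|f|}=\sigma\cup\delta$.

Choose a horocusp $H$ that meets $e$ only in its two end rays. For very large $h$, the graph $\Theta_h$ meets $H$ in a tripod on whose edges the height is monotone. Outside $H$ it is an arc, which converges smoothly to $e\setminus H$ as $h\to\infty$. So $N(T\cup\Theta_h)$ is isotopic to $N(H\cup\Theta_h)$, and hence to $N(T\cup e)$.
\end{proof}

\subsection{Identifying the Heegaard splitting}

\begin{prop}\label{prop:spine}
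For large $\omega$, we have $G=\langle\gamma\rangle$, and $C$ is isotopic to $N(T\cup\sigma\cup\delta)$.
\end{prop}

\begin{proof}
Give $X=M\setminus\delta$ its hyperbolic metric. As $\omega\to\infty$, the radius of $N_\eta$ tends to infinity by (A), and so does the length of its meridian. By (B) and (C), $\delta$ is isotopic into $\Sigma$. Isotope $C$ so that it lies in $X$, with a simple closed curve $c\subset\Sigma$ parallel to $\delta$. In $X$, this curve is homotopic to a longitude of the new cusp.

The image of $\pi_1(C)$ in $\pi_1(X)$ is generated by a cusp group $\Lambda_X$ and one more element $\gamma_X$. Normalize these as in \eqref{eq:normal}, with minimal trace $t_X$ and shortest lattice length $\omega_X\geq1$. The map to $\Gamma$ takes $\Lambda_X$ isomorphically to $\Lambda$, and takes $\gamma_X$ into $\Lambda\gamma\Lambda$.

\smallskip
\emph{Step 1: $\omega_X>10$, and either $|t_X|>2$ or $t_X=\pm2$.}

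Consider a loxodromic element of $\pi_1(X)$ whose trace has modulus at most $1000$. Its closed geodesic has bounded length and cannot lie entirely in a cusp. By (A) and the choice of $\eta$, it misses the $\eta$--thin neighborhood of the new cusp. By (B), its image in $\Gamma$ is represented by a closed curve of bounded length in $M\setminus N_\eta$. In particular, the image has bounded trace.

Suppose $\omega_X\leq10$, and choose $w\in\Lambda_X$ with $3\leq|w|\leq30$. The element $w\gamma_Xw\gamma_X^{-1}$ has trace $2-w^2$, so the previous paragraph applies to it. Its image in $\Gamma$ has trace $2-v^2$ for some nonzero $v\in\Lambda$. This is impossible for large $\omega$.

Suppose next that $\gamma_X$ is loxodromic with $|t_X|\leq2$. Its image has bounded trace of the form $t+v$ with $v\in\Lambda$. So $v=0$, and the image is conjugate to $\gamma$. Hence $\gamma$ moves some point outside $\tilde N_\eta$ by a bounded distance.

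However, the displacement of $\gamma$ increases with distance from $\tilde\delta$. For $h=\eta\omega/(2b)$, the point $x_h$ lies in $\tilde N_\eta$ and $\gamma x_h$ has height at most $1/h$. So $\gamma$ moves every point outside $\tilde N_\eta$ by at least $2\log h$. For large $\omega$ this is a contradiction.

\smallskip
\emph{Step 2: $c$ is conjugate in $\pi_1(C)$ to $\gamma_X^{\pm1}$.}

By Step 1, the closed unit disks about the points $\pm t_X/2+\Lambda_X$ are disjoint, apart from tangencies at the fixed point of $\gamma_X$ and its translates when $\gamma_X$ is parabolic. By the Klein--Maskit combination theorem \cite[VII.C]{Maskit}, the group $\langle\Lambda_X,\gamma_X\rangle$ is the free product $\Lambda_X*\langle\gamma_X\rangle=\pi_1(C)$, and each of its parabolics is conjugate into a factor.

The curve $c$ is parabolic in $X$ and belongs to the new cusp, so it is conjugate to a power of $\gamma_X$. Being a longitude, it is not a proper power. This completes the step.

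\smallskip
\emph{Step 3: $G=\langle\gamma\rangle$, and $C$ is isotopic to $N(T\cup\sigma'\cup\delta)$ for an arc $\sigma'$ with a lift from $\infty$ to $\tilde\delta$.}

Let $D\subset C$ be the disk dual to $\tau$, and make $c$ meet $\bdy D$ minimally. Cutting $\Sigma$ along $\bdy D$ gives a torus with two holes $D^+$ and $D^-$, and $c$ has equally many endpoints on each.

Suppose $c$ meets $\bdy D$ more than once. By Step 2, the cyclic word read from $c$ is then not reduced. So some subarc of $c$ runs from one hole to itself, say from $D^+$, and is trivial in the torus. It cuts off a disk, which contains $D^-$ by minimality. Again by minimality, every subarc leaving $D^-$ ends on $D^+$. So $D^+$ carries more endpoints than $D^-$, a contradiction.

Thus $c$ meets $\bdy D$ exactly once. The separating disk bounded by $\bdy N(c\cup\bdy D)$ cuts off from $C$ a solid torus with longitude $c$. So $C$ is isotopic to $N(T\cup\sigma'\cup\delta)$ for some arc $\sigma'$ from $T$ to $\delta$.

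The loop that follows $\sigma'$, runs once around $\delta$, and returns represents an element $w_1\gamma^{\pm1}w_2$, with $w_1,w_2\in\Lambda$. It is conjugate to a generator of $G$, so its trace $t\pm(w_1+w_2)$ is bounded. Hence $w_1+w_2=0$, and both assertions follow.

\smallskip
\emph{Step 4: $\sigma'$ is isotopic to $\sigma$ in $X$.}

The arc $\sigma'$ is an unknotting tunnel for $X$, and $\sigma$ is a component of the fixed set of an involution of $X$. By (D), each is isotopic to a geodesic of $X$. So it suffices to show that they are homotopic in $X$. We may take $\sigma'$ to be geodesic in $X$.

We first bound the length of $\sigma'$, as in \cite{Adams}. The group $\pi_1(X)$ is generated by the cusp groups at the two ends of a lift of $\sigma'$. Put these ends at $\infty$ and $0$. Let $\omega_1$ and $\omega_2$ be the least moduli of the nonzero off--diagonal entries in the two groups. If $\omega_1\omega_2>4$, ping-pong gives a nonempty domain of discontinuity. So the horoballs with shortest translation length one are at distance $\log(\omega_1\omega_2)\leq\log4$.

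By (A), (B), and the choice of $\eta$, it follows that in $M$ the arc $\sigma'$ has three parts: a ray in the $\epsilon$--thin cusp, then a path of bounded length outside $N_\eta$, then a final segment in $N_\eta$. Lift it as in Step 3. Its middle part runs from the horoball $\tilde H=\{h\geq3\omega\}$ to $\tilde N_\eta$. The ray $\tilde\sigma$ likewise has a middle part of bounded length from $\tilde H$ to $\tilde N_\eta$.

Let $\rho$ be the radius of $\tilde N_\eta$. This tube lies in the Euclidean half--ball of radius $|f|e^\rho$ about the origin, and reaches height $|f|e^\rho$. Hence $|f|e^\rho\leq3\omega$. Both middle parts therefore lie in a ball $B$ of bounded radius about $x_{3\omega}$. For large $\omega$, fact (A) shows that $B$ misses every lift of $\delta$.

The sets $B$, $B\cap\tilde H$, and $B\cap\tilde N_\eta$ are convex. So the middle parts are homotopic within $B$, through paths with ends in $\tilde H$ and $\tilde N_\eta$. This projects to the required homotopy in $X$.

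\smallskip
The isotopy of Step 4 extends over the tube about $\delta$. Together with Step 3, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:long}]
If $\tau$ is long, then $\omega$ is large. By Proposition \ref{prop:spine} and Lemma \ref{lem:eyeglass}, the geodesic $e$ is simple and $N(T\cup e)$ is isotopic to $C$. The core tunnel of a $(1;2)$--compression body is unique up to isotopy, so $e$ is isotopic to $\tau$.
\end{proof}

\begin{corollary}\label{cor:bounded}
In one--cusped hyperbolic manifolds of tunnel number one, there is a universal bound on the number of self--intersection points of the geodesic homotopic to an unknotting tunnel. Thus the conclusion of Theorem \ref{thm:intersect} holds if and only if $n\geq2$.
\end{corollary}

\begin{proof}
If $\omega$ is large, the geodesic $e$ is simple. Otherwise $e$ consists of two disjoint rays in the cusp, starting at height $3\omega$, and a segment of bounded length. That segment reaches only a bounded depth in the cusp, so all self--intersections occur on a subsegment of $e$ of bounded length.

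This subsegment stays a bounded distance from the $\epsilon$--thick part. By (A), the injectivity radius along it is bounded below. It can therefore be cut into a bounded number of pieces, any two of which meet in at most one point.
\end{proof}

\end{document}
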